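\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IH}{\mathbb{H}_{\IR}}
\newcommand{\ri}{\IR^{\infty}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Pfin}{\mathcal{P}(\IN)/\mathrm{fin}}
\newcommand{\person}[1]{\textsc{#1}}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{\person{Post}'s Problem over the Reals,\\ Relative to Every Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Post's Problem over the Reals, Relative to Every Oracle}
\institute{}
\maketitle

\begin{abstract}
Meer and Ziegler solved Post's Problem in the BSS model by showing that the
rationals are strictly easier than the algebraic reals. We give an explicit
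solution relative to \emph{every} oracle. A single machine semi-decides, for
each $X\subseteq\ri$, a set $W(X)$ strictly between $X$ and its Halting
Problem, and $W$ uniformly preserves reducibility. For Turing machines no such
operator exists.

If $X$ has cardinality less than the continuum, we obtain intermediate degrees
between $X$ and $X\oplus B$ for every $B$ that is semi-decidable but not
decidable in $X$. The common generalization of these two results holds for
Turing machines. We show that it fails over the reals, so the cardinality bound
is optimal.
\end{abstract}

\section{Introduction}
Does \person{Post}'s Problem over the reals still have an explicit solution
when the machines are given an oracle?

\person{Post} asked for a semi-decidable problem that is undecidable and
strictly easier than the Halting Problem. For the real number machines of
\person{Blum}, \person{Shub} and \person{Smale} \cite{BSS}, \person{Meer} and
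\person{Ziegler} \cite{MZ} proved that the rationals are such a problem:
\[ \emptyset\;\prec\;\IQ\;\prec\;\IA\;\preceq\;\IH , \]
where $\IA$ denotes the algebraic reals and $\IH$ the real Halting Problem.
This solution does not relativize, since a fixed set adds nothing to an oracle
that already decides it. Nor does it tell whether each gap in the chain can be
subdivided. The following statement covers both questions.
\begin{quote}
(P)\quad If $B$ is semi-decidable but not decidable relative to $X$, then some
set semi-decidable in $X$ lies strictly between $X$ and $X\oplus B$.
\end{quote}
For Turing machines, (P) follows from the relativized Splitting Theorem of
\person{Sacks} \cite{Soare}. Over the reals we prove three results.
\begin{itemize}
\item (P) holds for every $X$ when $B$ is the Halting Problem relative to $X$.
The solution is explicit, and its degree depends only on the degree of $X$,
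in a monotone way (Theorem~\ref{thMain}).
\item (P) holds for every $B$ when $X$ has cardinality less than the continuum
(Theorem~\ref{thSmall}). In particular, no semi-decidable degree is minimal.
\item (P) is false in general, even for an explicit semi-decidable
$B\subseteq\IR$ (Theorem~\ref{thCover}).
\end{itemize}
We do not settle whether (P) holds for all semi-decidable $X$.

Section~\ref{secModel} fixes notation. The three theorems are proved in
Sections~\ref{secMain}, \ref{secSmall} and~\ref{secCover}, respectively.

\subsection{Related Work}
Besides the chain above, \cite{MZ} contains uncountably many incomparable
semi-decidable degrees. The closest later work is by \person{Calvert},
\person{Kramer} and \person{Miller} \cite{CKM}. They show that the sets $\IA_d$
of algebraic reals of degree at most $d$ form a strict chain, embed
$\mathcal{P}(\IN)$ into the degrees below $\IA$, and prove that no set of
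cardinality less than the continuum decides $\IH$. Theorem~\ref{thMain}c)
extends the last result to every oracle. We use throughout their method of
running a machine on inputs algebraically independent over its constants and
its oracle. \person{Yonezawa} \cite{Yonezawa} showed that $\IQ$ and the Cantor
set are incomparable, and \person{Ga{\ss}ner} \cite{Gassner} constructed
intermediate degrees for additive machines.

The question of a degree-invariant solution to \person{Post}'s Problem is due
to \person{Sacks} \cite{Sacks}. For Turing machines there is no uniformly
invariant solution, by \person{Lachlan} \cite{Lachlan}, and no order-preserving
one, by \person{Slaman} and \person{Steel} \cite{SS}; see also \cite{DS}. Our
operator has both properties.

Explicit algebraically independent families of continuum size go back to
\person{von Neumann} \cite{vN}, and Lemma~\ref{lemIndep} is a standard variant.
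The sets in Section~\ref{secSmall} are inspired by the classical permitting
method.

\subsection{The BSS Model with Oracles}\label{secModel}
We use the model of \cite{BSS,MZ}. A machine has finitely many real constants.
It performs field operations, sign tests and oracle queries, on inputs from the
set $\ri$ of finite real tuples. We write $A\preceq B$ if some machine decides
$A$ with oracle $B$, and $A\prec B$ if moreover $B\npreceq A$. The join of $A$
and $B$ is $A\oplus B$. Number the oracle machines that have no constants
except $0$ and $1$, and let
\[ X'\;:=\;\{(n,z):\text{machine $n$ with oracle $X$ halts on $z$}\}. \]
Constants can be moved into the input, so every $X$-semi-decidable set reduces
to $X'$. In particular $\emptyset'\equiv\IH$.

We write $\cont=|\IR|$. All fields are subfields of $\IR$, and \emph{f.g.}\
means finitely generated. Recall that subfields of f.g.\ fields are f.g. The
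digits of one constant can store any sequence of integers. Hence any sequence
of numbers or rational functions over a fixed f.g.\ field can be
\emph{tabulated}, by expressions in the generators.

\begin{definition}
Fix an oracle $X$ and a field $K$. A \emph{$K$-condition} on $z\in\IR^d$ is one
of the statements
\[ p(z)>0,\quad p(z)=0,\quad f(z)\text{ is defined and in }X,\quad
   f(z)\text{ is defined and not in }X, \]
where $p$ is a polynomial and $f$ a tuple of quotients of polynomials over $K$.
A sequence $(y_\nu)$ \emph{approaches $x$ over $K$} if every $K$-condition true
of $x$ is true of $y_\nu$ for all large $\nu$.
\end{definition}
Such a sequence also converges to $x$ in the usual sense. Induction on the
running time gives the following.

\begin{fact}\label{factPath}
A machine with constants in $K$ computes on input $x$ only numbers in $K(x)$.
For each $i$ there are finitely many $K$-conditions, true of $x$, such that the
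machine takes the same first $i$ steps on all inputs satisfying them.
\end{fact}

\section{An Explicit Solution Relative to Every Oracle}\label{secMain}
The idea is to restrict $X'$ to inputs that carry a description of themselves.
A reduction can have such descriptions for its finitely many constants, but it
cannot produce them for an arbitrary input.

For a binary string $\sigma$, let $\langle\sigma\rangle$ be the integer with
binary expansion $1\sigma$. For $s\in2^{\IN}$, with initial segments $s|n$, put
\[ \xi(s)\;:=\;\sum_{n\geq1}2^{-\langle s|n\rangle!}\;\in\;(0,1). \]
We call these numbers \emph{keys} and write $\Xi$ for the set of keys. A machine
can read $s$ from the binary digits of $\xi(s)$. If it is given a number
outside $\Xi$, it notices this after finitely many digits.

Fix a computable enumeration of $\IQ$. For $c\in\IR$ let $\hat c\in2^{\IN}$ be
the characteristic sequence of $\{q\in\IQ:q<c\}$. If $s$ interleaves three
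sequences $\alpha,\hat c,r$, we call $\xi(s)$ a \emph{label of $c$} with
\emph{colour} $\alpha$ and \emph{payload} $r$. A label determines the number
that it labels. For $P\subseteq2^{\IN}$ let $\Gamma_P$ be the set of all tuples
$(c_1,e_1,\ldots,c_k,e_k)$, $k\geq1$, in which each $e_i$ is a label of $c_i$
with colour in $P$.

\begin{definition}
Let $P\subseteq2^{\IN}$ be an $F_\sigma$ set, written as the union of a fixed
increasing sequence of closed sets $P_m$. Put
\begin{align*}
H_P(X)&:=\ri\setminus\{(m,n,z): m,n\in\IN,\ z\in\Gamma_{P_m},\ (n,z)\notin X'\},\\
W_P(X)&:=X\oplus H_P(X).
\end{align*}
We write $W$ for $W_P$ with $P=\{000\ldots\}$.
\end{definition}

\begin{theorem}\label{thMain}
For every $X\subseteq\ri$ we have $X\prec W(X)\prec X'$, and $X\preceq Y$
implies $W(X)\preceq W(Y)$. More generally, for $F_\sigma$ sets
$P,Q\subseteq2^{\IN}$:
\begin{enumerate}
\item[a)] $W_P(X)$ is $X$-semi-decidable, by a machine independent of $X$, and
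$X\equiv W_\emptyset(X)\preceq W_P(X)\preceq X'$.
\item[b)] If $X\preceq Y$ and $P\subseteq Q$, then $W_P(X)\preceq W_Q(Y)$, by a
machine that depends only on $P$, $Q$ and the given reduction.
\item[c)] If $P\not\subseteq Q$, then $W_P(X)\npreceq W_Q(X)\oplus Z$ for every
$Z\subseteq\ri$ with $|Z|<\cont$.
\end{enumerate}
\end{theorem}
The first sentence follows from a)--c). Indeed, c) gives
$W(X)\npreceq W_\emptyset(X)$ and $W_{\{111\ldots\}}(X)\npreceq W(X)$. Taking
$Q=\emptyset$ in c) also gives $X'\npreceq X\oplus Z$ whenever $|Z|<\cont$.

\subsection{The Reductions}
\begin{proof}[of Theorem~\ref{thMain}, parts a) and b)]
a) One constant tabulates, for each $m$, the strings that have no extension in
$P_m$. On input $(m,n,z)$, run machine $n$ on $z$. In parallel, search the
digits of $z$ for evidence that $z\notin\Gamma_{P_m}$. Halt if either process
ends, and halt at once on malformed inputs. This semi-decides $H_P(X)$. Since
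$\Gamma_\emptyset=\emptyset$, we have $H_\emptyset(X)=\ri$.

b) We may assume $P\neq\emptyset$. Take the constants of the given reduction
and the constant from a), and label them with a colour in $Q$. This gives a
tuple $d\in\Gamma_{Q_{m_0}}$ for some $m_0$. We decide whether
$(m,n,z)\in H_P(X)$ by running two processes in parallel.

The first semi-decides $(m,n,z)\in H_P(X)$, using $Y$. The second searches for
$m'\geq m_0$ with $z\in\Gamma_{Q_{m'}}$. It can test this by asking $H_Q(Y)$
about a machine that never halts. If the first process does not halt, then the
finitely many colours in $z$ lie in $P\subseteq Q$, so the second one succeeds.
In that case compute the number $n'$ of a machine that, on input $(d,z)$, reads
the constants from $d$ and runs the first process. Then
\[ (m,n,z)\in H_P(X)\iff(m',n',d,z)\in H_Q(Y), \]
and one more query gives the answer.\qed
\end{proof}

\subsection{The Separations}
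\begin{lemma}\label{lemIndep}
The set $\Xi$ is algebraically independent over $\IQ$.
\end{lemma}
\begin{proof}
Suppose that $\xi=(\xi(s_1),\ldots,\xi(s_k))$, with distinct $s_i$, is a zero of
a nonzero integer polynomial $p$ of least possible total degree $d$. Fix $i$.
For large $n$, the index $m=\langle s_i|n\rangle$ occurs only in the $i$-th
series. Put $\varepsilon=2^{-m!}$, and let $\rho\in\IQ^k$ arise by truncating
all series before index $m$. Then
\[ \xi=\rho+\varepsilon u_i+O(\varepsilon^2), \]
where $u_i$ is the $i$-th unit vector. Hence $p(\rho)=O(\varepsilon)$, whereas
$2^{d(m-1)!}p(\rho)$ is an integer. So $p(\rho)=0$ for large $n$. Expansion at
$\xi$ now gives $\varepsilon\,\partial_ip(\xi)=O(\varepsilon^2)$, whence
$\partial_ip(\xi)=0$. By minimality of $d$, all $\partial_ip$ vanish
identically. Thus $p$ is a nonzero constant, which is absurd.\qed
\end{proof}

\begin{lemma}\label{lemFew}
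Let $\Theta\subseteq\IR$ be algebraically independent over a field $F$, and let
$G\subseteq\IR$. There is $\Theta_0\subseteq\Theta$ such that
$\Theta\setminus\Theta_0$ is algebraically independent over $F(G,\Theta_0)$.
It can be taken finite if $G$ is finite, and of size at most $|G|$ otherwise.
\end{lemma}
\begin{proof}
Choose a transcendence basis $G_0\subseteq G$ of $F(\Theta,G)$ over
$F(\Theta)$. Each $g\in G$ is algebraic over $F(G_0,\Theta_g)$ for a finite
$\Theta_g\subseteq\Theta$. Take $\Theta_0=\bigcup_g\Theta_g$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thMain}, part c)]
Fix $m$ and $\alpha\in P_m\setminus Q$. Suppose that a machine $M$ with
constants $c=(c_1,\ldots,c_k)$, $k\geq1$, decides $H_P(X)$ from $X$, $H_Q(X)$
and $Z$. Put $K=\IQ(c)$. By Lemmas~\ref{lemIndep} and~\ref{lemFew}, there is a
finite $\Xi_0\subseteq\Xi$ such that $\Xi\setminus\Xi_0$ is algebraically
independent over $K(\Xi_0)$. Let $K^+$ be generated by $K$, by $\Xi_0$, by the
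numbers labelled by elements of $\Xi_0$, and by the coordinates of the tuples in
$Z$. Lemma~\ref{lemFew} gives $\Xi_1\supseteq\Xi_0$ with $|\Xi_1|<\cont$ such
that $\Xi\setminus\Xi_1$ is algebraically independent over $K^+$. Call
$e=(e_1,\ldots,e_k)$ \emph{fresh} if the $e_i$ are distinct, lie outside
$\Xi_1$, and each $e_i$ is a label of $c_i$ with colour $\alpha$.

Let $e$ be fresh. Every key in $K(e)$ lies in $\Xi_0$ or is one of the $e_i$,
and the $e_i$ have colour outside $Q$. Hence every tuple over $K(e)$ that is
not in $H_Q(X)$ has its coordinates in $K^+$. So has every tuple in $Z$.
Moreover, any two fresh tuples correspond under a field isomorphism fixing
$K^+$. Thus, for a tuple $f$ of quotients of integer polynomials, the answers
to the questions
\[ \text{``is $f(c,e)$ defined?''},\qquad
   \text{``$f(c,e)\in H_Q(X)$?''},\qquad\text{``$f(c,e)\in Z$?''} \]
\emph{do not depend on the fresh tuple $e$}. Collect them, for all $f$, in one
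countable table.

Consider the following machine $N$, which has oracle $X$ and no constants. On
input $z=(c_1,e_1,\ldots,c_k,e_k)$ it reads a number $n$ and a table from the
even positions of the payload of $e_1$. It then simulates $M$ on $(m,n,z)$,
taking the constants of $M$ from $z$. Queries to $X$ are passed to the oracle.
For a query $w$ to $H_Q(X)$ or $Z$, it searches for $f$ with $f(c,e)=w$ and
looks up the answer. It halts if and only if $M$ rejects.

Let $n$ be the number of $N$. There is a fresh $e$ whose first payload holds
$n$ and the true table, since the free payload positions leave $\cont$ choices
for each $e_i$. For the resulting $z\in\Gamma_{P_m}$, all searches succeed by
Fact~\ref{factPath}, and the simulation is faithful. Therefore
\[ (m,n,z)\in H_P(X)\iff N\text{ halts on }z\iff M\text{ rejects }(m,n,z), \]
a contradiction.\qed
\end{proof}

A partial order is \emph{locally countable} if each element has countably many
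predecessors.

\begin{corollary}
For every $X$, the $X$-semi-decidable degrees above $X$ contain a copy of every
partial order of size at most $\aleph_1$, and of every locally countable partial
order of size at most $\cont$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thMain} they contain the $F_\sigma$ sets under inclusion. A
locally countable order on a subset of $2^{\IN}$ embeds there by
$q\mapsto\{p:p\leq q\}$. So does $\Pfin$, by
$a\mapsto\{b:b\setminus a\text{ is finite}\}$. By \person{Parovi\v{c}enko}'s
Theorem \cite{Parov}, every Boolean algebra of size at most $\aleph_1$ embeds
into $\Pfin$, and hence so does every partial order of that size.\qed
\end{proof}

\section{Intermediate Degrees above Small Oracles}\label{secSmall}
Throughout this section, $|X|<\cont$, and $B$ is $X$-semi-decidable with
$B\npreceq X$. Fix a machine semi-deciding $B$. Let $B_i$ be the set of inputs
on which it halts after exactly $i$ steps.

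Take distinct keys $t_0,t_1,\ldots$ and, for each $j$, a strictly increasing
sequence of rationals $q_{j,i}\to t_j$. For $a\subseteq\IN$ define
\[ C_a\;:=\;\{(j,e,y)\;:\;j\in a,\ \exists i\ (y\in B_i\text{ and }
   q_{j,i}<e<q_{j,i+1})\}. \]
The rationals and $a$ can be tabulated. So $C_a$ is $X$-semi-decidable and
$C_a\preceq X\oplus B$. If the machine for $B$ uses no oracle, then $C_a$ is
semi-decidable.

\begin{theorem}\label{thSmall}
If the $t_j$ avoid a certain set of at most $|X|+\aleph_0$ keys, then
\[ C_a\preceq X\oplus C_b\iff a\setminus b\text{ is finite}. \]
Hence $\Pfin$ embeds into the degrees between $X$ and $X\oplus B$. For every
infinite and co-infinite $a$ we have $X\prec X\oplus C_a\prec X\oplus B$.
\end{theorem}

\begin{corollary}
If $A\prec B$ are semi-decidable and $A$ is countable, then every partial order
of size at most $\aleph_1$ embeds into the semi-decidable degrees between $A$
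and $B$. This applies to $\emptyset\prec\IQ$, to $\IQ\prec\IA$, to each
$\IA_d\prec\IA_{d+1}$ and to $\IA\prec\IH$. In particular, there is no minimal
undecidable semi-decidable degree.
\end{corollary}

\subsection{Two Auxiliary Results}
Conditions in this subsection refer to the oracle $X$.

\begin{lemma}\label{lemHard}
For every f.g.\ field $K$ there are $x\notin B$ and $y_\nu\in B$ such that
$(y_\nu)$ approaches $x$ over $K$.
\end{lemma}
\begin{proof}
There are only countably many $K$-conditions. So if the claim fails, each
$x\notin B$ satisfies a finite conjunction of $K$-conditions that no element of
$B$ satisfies. Tabulate all conjunctions of this kind. Searching through them
semi-decides the complement of $B$ relative to $X$. Hence $B\preceq X$, a
contradiction.\qed
\end{proof}

\begin{lemma}\label{lemTransfer}
Let $L$ be a field containing the coordinates of all tuples in $X$. Let $K_1$
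and $L$ be linearly disjoint over a common subfield $K_0$. If $x,y_\nu\in L^d$
and $(y_\nu)$ approaches $x$ over $K_0$, then it approaches $x$ over $K_1$.
\end{lemma}
\begin{proof}
Fix a basis $(\beta_l)$ of $K_1$ over $K_0$. It is linearly independent over
$L$. Write each polynomial over $K_1$ as $p=\sum_l\beta_lp_l$, with $p_l$ over
$K_0$. For $z\in L^d$, the equation $p(z)=0$ means that all $p_l(z)$ vanish.
This settles equations, and strict inequalities follow by continuity.

Now let $q(x)\neq0$, and fix $l$ with $q_l(x)\neq0$. Consider $z\in L^d$ with
$q_l(z)\neq0$. Then $p(z)/q(z)\in L$ holds if and only if
$p_m(z)q_l(z)=p_l(z)q_m(z)$ for all $m$, and in that case
$p(z)/q(z)=p_l(z)/q_l(z)$. Apply this to each entry of a tuple $f$ over $K_1$
that is defined at $x$. Near $x$, the statement $f(z)\in X$ becomes a Boolean
combination of $K_0$-conditions. Its truth value at $y_\nu$ is therefore
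eventually the same as at $x$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thSmall}}
Start with the constants of the machine for $B$ and the coordinates of the
tuples in $X$. Closing off in $\omega$ rounds, we obtain a field $L$ of size
$|X|+\aleph_0$ that contains these numbers and, for each f.g.\ $K_0\subseteq L$,
the coordinates of points $x,y_\nu$ as in Lemma~\ref{lemHard}. By
Lemmas~\ref{lemIndep} and~\ref{lemFew}, the keys outside a set of size at most
$|L|$ are algebraically independent over $L$. We take the $t_j$ among them.

Put $T_b=\{(j,t_j):j\in b\}$. Then $C_b\preceq X\oplus T_b$. Indeed, let
$j\in b$. If $e=t_j$, reject $(j,e,y)$. Otherwise, tables of rational
approximations to $t_j$ allow us to find the only possible $i$, if there is one,
and it remains to test $y\in B_i$. The same procedure decides any single column
$j$ of $C_a$ from $X$ and the constant $t_j$. Hence $C_a\preceq X\oplus C_b$ if
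$a\setminus b$ is finite.

Now let $a\setminus b$ be infinite. It suffices to show
$C_a\npreceq X\oplus T_b$. Suppose that a machine $M$ with constants in the
f.g.\ field $K$ is such a reduction. By Lemma~\ref{lemFew} we may enlarge $K$ by
finitely many $t_n$ so that the $t_n\notin K$ are algebraically independent over
$LK$. Fix $j\in a\setminus b$ with $t_j\notin K$.

The ideal of polynomial relations over $L$ among finitely many generators of
$K(t_j)$ is finitely generated. Let $K_0\subseteq L$ be a f.g.\ field containing
the coefficients of its generators and the constants of the machine for $B$.
Then $K_0K(t_j)$ and $L$ are linearly disjoint over $K_0$. Take the points
$x\notin B$ and $y_\nu\in B$ over $L$ that belong to $K_0$. By
Lemma~\ref{lemTransfer}, $(y_\nu)$ approaches $x$ over $K(t_j)$.

Let $y_\nu\in B_{i_\nu}$. Fact~\ref{factPath} gives $i_\nu\to\infty$. Choose
$e_\nu\in(q_{j,i_\nu},q_{j,i_\nu+1})$ transcendental over $LK$. Then
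$e_\nu\to t_j$, and
\[ (j,e_\nu,y_\nu)\in C_a,\qquad (j,t_j,x)\notin C_a. \]
We check that each of the finitely many tests of $M$ on $(j,t_j,x)$ has the same
outcome on $(j,e_\nu,y_\nu)$ for large $\nu$.
\begin{itemize}
\item Strict inequalities persist by continuity. So do negative answers of
$T_b$, which is a closed set.
\item Equations and answers of $X$ pass from $(t_j,x)$ to $(t_j,y_\nu)$, because
$(y_\nu)$ approaches $x$ over $K(t_j)$. They pass on to $(e_\nu,y_\nu)$ by the
isomorphism $LK(t_j)\to LK(e_\nu)$ over $LK$.
\item A positive answer of $T_b$ concerns a pair $(n,t_n)$ with $n\neq j$ and
$t_n\in LK(t_j)$. Then $t_n\in K$, so the answer amounts to two equations over
$K$.
\end{itemize}
Thus $M$ rejects $(j,e_\nu,y_\nu)$ for large $\nu$, a contradiction. The last
claim of the theorem follows by comparing $a$ with $\emptyset$ and $\IN$.\qed

\section{A Semi-Decidable Minimal Cover}\label{secCover}
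We now show that (P) fails for some oracle. Put
\[ x_n:=n+\xi(0^n1000\ldots),\qquad y_{n,k}:=n+\xi(0^n10^k1000\ldots),\qquad
   T:=\{x_n:n\in\IN\}. \]
The complement of $T$ is semi-decidable, by comparing digits.

\begin{theorem}\label{thCover}
There is an oracle $X$ with $T\npreceq X$ such that every $C\preceq X\oplus T$
satisfies $C\preceq X$ or $T\preceq X\oplus C$. Hence no set at all lies
strictly between $X$ and $X\oplus T$.
\end{theorem}
Roughly, $X$ will be unable to tell $x_n$ from most of the nearby points
$y_{n,k}$. A machine that exploits the difference between them will reveal $T$.
For any other machine, $X$ will indicate when the difference may be ignored.

\subsection{The Shape of the Oracle}
Fix a non-principal ultrafilter on $\IN$. The word \emph{most} always refers to
it, and is applied both to the \emph{levels} $n$ and to the points of
$Y_n:=\{y_{n,k}:k\in\IN\}$. Put $U_n=Y_n\cup\{x_n\}\subseteq(n,n+1)$ and
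$U=\bigcup_nU_n$. By Lemma~\ref{lemIndep}, $U$ is contained in a transcendence
basis $\cB$ of $\IR$ over $\IQ$.

For $\Delta\subseteq\cB$ let $R_\Delta$ be the field of reals algebraic over
$\IQ(\Delta)$. Any $R_\Delta$ and $R_\Sigma$ are linearly disjoint over
$R_{\Delta\cap\Sigma}$, because a regular extension is linearly disjoint from
every extension from which it is free \cite[Theorem VIII.4.12]{Lang}. Let $L_n$
be $R_\Delta$ for $\Delta=\cB\setminus\bigcup_{m\geq n}U_m$. Each f.g.\ field
contains only finitely many elements of $\cB$, and it lies in $L_n$ for all
large $n$. For $u\in U_n$ and $g\in L_n(t)$, algebraic independence gives
\begin{equation}\label{eqRigid}
\begin{aligned}
g(u)\in L_n&\iff g\text{ is constant},\\
g(u)\in\cB&\iff g=t\text{ or $g$ is a constant in }\cB.
\end{aligned}
\end{equation}
A \emph{test over $K$} is a finite tuple from $K(t)$. For $u\in U_n$, a test $f$
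over $L_n$ is determined by $f(u)$.

Call $S\subseteq U$ \emph{balanced at level $n$} if $y\in S\Leftrightarrow
x_n\in S$ for most $y\in Y_n$. Call it \emph{balanced} if this holds for most
levels. Fix distinct numbers $\lambda_S\in\cB\setminus U$ for the balanced sets.
For each $u\in U_n$ we shall construct a set $V_u$ of tests over $L_n$. The
oracle is $X=X_0\oplus X_1\oplus X_2$, where
\begin{align*}
X_0&:=\{(\lambda_S,v):S\text{ balanced},\ v\in S\},\\
X_1&:=\{(x_n,r):n\in\IN,\ r\in\IR\setminus L_n(x_n)\},\\
X_2&:=\{(u,f(u)):u\in U,\ f\in V_u\}.
\end{align*}

\begin{definition}
Let $K$ be a f.g.\ field and $M$ an oracle machine with constants $c$.
\begin{enumerate}
\item[a)] Level $n$ is \emph{safe for $K$} if $K\subseteq L_n$ and, for each
test $f$ over $K$, we have $f\in V_y\Leftrightarrow f\in V_{x_n}$ for most
$y\in Y_n$.
\item[b)] A test $h$ over $L_n$ is \emph{$M$-good at $y\in Y_n$} if the runs of
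$M$ on $h(y)$ with the oracles $X\oplus T$ and $X\oplus(T\cup\{y\})$ both halt,
with the same output.
\item[c)] $M$ is \emph{sensitive}, with \emph{witness} $K$, if $K$ contains $c$
and for most $n$ there is a test over $K$ which, for most $y\in Y_n$, is not
$M$-good at $y$.
\item[d)] A number $\kappa$ is a \emph{pass for $M$} if, for every $n$, every
test $f=(\kappa,c,h)$ over $L_n$ satisfies
\begin{equation}\label{eqPass}
f\in V_{x_n},\quad\text{and for all }y\in Y_n:\ \
f\in V_y\Longrightarrow h\text{ is $M$-good at }y.
\end{equation}
\end{enumerate}
\end{definition}

\begin{proposition}\label{propExist}
The sets $V_u$ can be chosen so that
\begin{enumerate}
\item[(R1)] for every f.g.\ field $K$, most levels are safe for $K$;
\item[(R2)] every machine is sensitive or has a pass.
\end{enumerate}
\end{proposition}
We first deduce the theorem from this proposition.

\subsection{Proof of Theorem~\ref{thCover}}
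\begin{lemma}\label{lemSame}
Assume (R1), and let $K$ be f.g. Then most levels $n$ have the following
property. If $h$ is a test over $K$, and a machine with constants in $K$ and
oracle $X\oplus T$ halts on $h(x_n)$, then for most $y\in Y_n$ it takes the same
path on $h(y)$ with oracle $X\oplus(T\cup\{y\})$.
\end{lemma}
\begin{proof}
Take a level $n$ that is safe for $K$ and at which the finitely many $S$ with
$\lambda_S\in K$ are balanced. The path consists of finitely many questions
about values $g(u)$, where $g\in K(t)$ and $u=x_n$. We compare them with the
same questions for $u=y$, using (\ref{eqRigid}).

A nonzero $g$ has $g(x_n)\neq0$, so signs agree for large $k$, since
$y_{n,k}\to x_n$. Both $g(x_n)\in T$ and $g(y)\in T\cup\{y\}$ mean that $g=t$ or
$g$ is a constant in $T$.

A query to $X_0$ is answered negatively unless its first entry is a constant
$\lambda_S\in K$ and its second entry is constant or equal to $t$. In that case
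the answers agree for most $y$, as $S$ is balanced at level $n$.

A query to $X_1$ or $X_2$ is answered negatively unless its first entry is $t$
or a constant $v\in U_m$ with $m<n$. If it is $t$, then $X_1$ answers
negatively at both points, and the answers of $X_2$ agree for most $y$ by
safety. Suppose it is $v$. If the other entries are constant, the two queries
coincide. Otherwise, at both points some entry lies outside
$L_n\supseteq L_m(v)$, and this determines the answer.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thCover}]
Lemma~\ref{lemSame} with $h=t$ shows that a machine with oracle $X$ that
accepts all $x_n$ also accepts some $y_{n,k}$. So $T\npreceq X$. Now let $M$,
with constants $c$, decide $C$ from $X\oplus T$. We apply (R2).

\emph{Case 1: $M$ is sensitive, with witness $K$.} By Lemma~\ref{lemSame} there
is a set $N$ of most levels with the following property. For each $n\in N$ there
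are a test $h_n$ over $K$ and a set $Z_n$ of most points of $Y_n$ such that
\[ h_n(y)\in C\iff h_n(x_n)\notin C\qquad\text{for all }y\in Z_n. \]
The sets $S_0=\{x_n:n\notin N\}$ and $S_1=\bigcup_{n\in N}(Z_n\cup\{x_n\})$ are
balanced, so $X_0$ decides them. Tabulate the $h_n$ and the truth values of
$h_n(x_n)\in C$. On input $v$, accept if $v\in S_0$, and otherwise reject if
$v\notin S_1$. In the remaining case put $n=\lfloor v\rfloor$, and accept if and
only if $C$ gives the tabulated answer on $h_n(v)$. This shows
$T\preceq X\oplus C$.

\emph{Case 2: $M$ has a pass $\kappa$.} Fix $m_0$ such that $\kappa$ and $c$ lie
in $L_{m_0}$. On input $w$, put $z=(\kappa,c,w)$ and simulate $M$. A query
``$v\in T$?'' with $v<m_0$ is answered using the constants
$x_0,\ldots,x_{m_0-1}$. For $v\geq m_0$, answer yes if and only if
\[ (v,z)\in X_2\quad\text{or}\quad(v,z_i)\in X_1\text{ for some entry }z_i
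   \text{ of }z. \]
Let $v=x_m$ with $m\geq m_0$. Either some $z_i\notin L_m(x_m)$, or $z=f(x_m)$
for a test $f=(\kappa,c,h)$ over $L_m$, and then $f\in V_{x_m}$ by
(\ref{eqPass}). In both cases the answer is correct.

A wrong answer therefore concerns a point $y\in Y_m$ with $m\geq m_0$ and
$z=f(y)$ for some $f=(\kappa,c,h)\in V_y$. All queries lie in $\IQ(z)$, and
$\IQ(z)$ contains at most one such point. Indeed, a second one $y'\in Y_{m'}$
would lie in $L_m(y)$, forcing $m'<m$, and symmetrically $m<m'$. So the
simulation is either the true run of $M$, or its run on $w=h(y)$ with oracle
$X\oplus(T\cup\{y\})$. In the second case it halts with the true output, by
(\ref{eqPass}). Hence $C\preceq X$.\qed
\end{proof}

\subsection{Construction of the Oracle}
It remains to prove Proposition~\ref{propExist}. Goodness refers to $X$ itself,
so we first determine which part of $X$ it depends on.

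\begin{lemma}\label{lemLocal}
Let $\Sigma\subseteq\cB$ be finite, let $K\subseteq R_\Sigma\cap L_n$ contain
the constants of $M$, and let $h$ be a test over $K$. Whether $h$ is $M$-good at
$y\in Y_n$ depends only on which tests over $K$ lie in $V_y$, and on which tests
over the fields $R_{\Sigma'}$, $\Sigma'\subsetneq\Sigma$, lie in the sets $V_v$,
$v\in U$.
\end{lemma}
\begin{proof}
Both runs stay within $K(y)$, and only queries $(v,z)$ to $X_2$ with $v\in U$
matter. If $v=y$, then $z=f(y)$ for a test $f$ over $K$, and the query asks
whether $f\in V_y$. Otherwise (\ref{eqRigid}) gives $v\in K\cap U_m$ for some
$m<n$, and so $v\in\Sigma$. The answer is negative unless $z=f(v)$ for a test
$f$ over $L_m$. In that case the entries of $z$ lie in
$L_n\cap K(y)=K\subseteq R_\Sigma$.

Write $L_m=R_\Delta$, and let $g=p/q$ be an entry of $f$. The equation
$p(v)-g(v)q(v)=0$ is a linear dependence over $R_\Delta$ among elements $v^i$
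and $g(v)v^i$ of $R_\Sigma$. By linear disjointness there is such a dependence
over $R_{\Delta\cap\Sigma}$. As $v$ is transcendental over $R_\Delta$, it yields
$g\in R_{\Delta\cap\Sigma}(t)$. Finally $\Delta\cap\Sigma\subsetneq\Sigma$,
since $v\notin\Delta$.\qed
\end{proof}

A \emph{domain} consists of a family $\cD$ of finite subsets of $\cB$, closed
under subsets, and optionally one \emph{extra field}. The latter is a f.g.\
subfield of some $R_\Sigma$, where $\Sigma$ is finite and all its proper subsets
lie in $\cD$. The domain \emph{covers} the f.g.\ subfields of the extra field
and of the fields $R_{\Sigma'}$, $\Sigma'\in\cD$. It also covers the tests over
these fields. An \emph{approximation} is a domain together with a decision
whether $f\in V_u$, for all $n$, all $u\in U_n$ and all covered tests $f$ over
$L_n$. By Lemma~\ref{lemLocal}, an approximation determines (\ref{eqPass}) for
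covered tests. It also determines whether a covered field witnesses that a
given machine is sensitive.

Enumerate all machines as $M_\beta$, with constants $c_\beta$, and all finite
subsets of $\cB$ as $\Sigma_\beta$, for $\beta<\cont$. We build increasing
approximations $\cA_\beta$ without extra field, having at most
$|\beta|+\aleph_0$ sets in their domains. For some $\beta$ we also appoint
numbers $\kappa_\beta\in\cB\setminus U$, all distinct.

An approximation is \emph{$\beta$-admissible} if it extends $\cA_\beta$,
satisfies (R1) for covered fields, and satisfies (\ref{eqPass}) for $M_\gamma$
and all covered tests $(\kappa_\gamma,c_\gamma,h)$ with $\gamma<\beta$. We keep
$\cA_\beta$ $\beta$-admissible and obey the following rule.
\begin{quote}
$(*)$\quad $\kappa_\gamma$ is appointed only if no $\gamma$-admissible
approximation makes $M_\gamma$ sensitive with a covered witness.
\end{quote}

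\begin{lemma}\label{lemExtend}
Let $\cA$ be $\beta$-admissible, with family $\cD$ containing all proper subsets
of a finite $\Sigma\subseteq\cB$. Let $K\subseteq R_\Sigma$ be f.g.\ and contain
the extra field of $\cA$, if there is one. Then $\cA$ has a $\beta$-admissible
extension with family $\cD$ and extra field $K$.
\end{lemma}
\begin{proof}
Call a test over $K$ \emph{old} if $\cA$ covers it, and \emph{new} otherwise.
Let $\gamma_1<\dots<\gamma_r$ be the finitely many $\gamma<\beta$ for which
$\kappa_\gamma$ is appointed and $K$ contains $\kappa_\gamma$ and $c_\gamma$.
A new test has \emph{type $i$} if it is of the form
$(\kappa_{\gamma_i},c_{\gamma_i},h)$.

A \emph{choice at level $n$} decides $f\in V_u$ for all $u\in U_n$ and all new
$f$ over $L_n$. It is \emph{safe} if it makes level $n$ safe for $K$. It
\emph{respects $i$} if (\ref{eqPass}) holds at level $n$ for $M_{\gamma_i}$ and
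all tests of type $i$. By Lemma~\ref{lemLocal}, the choices at other levels are
irrelevant to this. The \emph{trivial} choice puts all these tests into
$V_{x_n}$ and none into any $V_y$. It respects every $i$. So it suffices to find,
for most levels, a safe choice respecting $1,\ldots,r$.

Most levels $n$ have the following two properties.
\begin{enumerate}
\item[(i)] $K\subseteq L_n$, and the safety requirement holds for all old tests.
\item[(ii)] For each $i$, under each safe choice respecting $1,\ldots,i-1$,
every test over $K$ is $M_{\gamma_i}$-good at $y$ for most $y\in Y_n$.
\end{enumerate}
For (i), each old test is over the extra field of $\cA$ or over one of the
fields $K\cap R_{\Sigma'}$ with $\Sigma'\subseteq\Sigma$, $\Sigma'\in\cD$. These
are finitely many covered fields, so (R1) applies. Suppose that (ii) fails for
most levels. Then it fails for most levels with one and the same $i$. Use the
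offending choices on those levels and the trivial choice elsewhere. The result
is $\gamma_i$-admissible and makes $M_{\gamma_i}$ sensitive with witness $K$.
This contradicts $(*)$.

Fix a level $n$ with (i) and (ii). We prove the following by induction on
$i\leq r$; the case $i=r$ finishes the proof.
\begin{quote}
Let $E$ be a set of new tests, none of type $\leq i$. There is a safe choice
respecting $1,\ldots,i$ in which, for every $u\in U_n$, a new test not of type
$\leq i$ lies in $V_u$ if and only if it lies in $E$.
\end{quote}
For $i=0$, put exactly the new tests in $E$ into every $V_u$. This is safe
by~(i).

Let $i\geq1$. List the tests of type $i$ as $f_1,f_2,\ldots$ and all new tests
as $g_1,g_2,\ldots$; the lists may be finite. For each $j\geq0$, the induction
hypothesis applied to $E\cup\{f_1,\ldots,f_j\}$ gives a choice $(V^j_u)_u$. Let
$Z_j$ be the set of $y\in Y_n$ such that, under this choice,
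\begin{itemize}
\item the tests $f_1,\ldots,f_j$ satisfy the implication in (\ref{eqPass}) at
$y$, and
\item $V^j_y$ and $V^j_{x_n}$ agree on $g_1,\ldots,g_j$.
\end{itemize}
By (ii) and safety, $Z_j$ contains most points of $Y_n$, and $Z_0=Y_n$. For
$y=y_{n,k}$ let $j(y)$ be the largest $j\leq k$ with $y\in Z_j$, and put
$V_y:=V_y^{j(y)}$. Let the new tests in $V_{x_n}$ be those in $E$ and those of
type $\leq i$.

By Lemma~\ref{lemLocal}, goodness at $y$ is the same as under the choice
$V^{j(y)}$. Hence the new choice respects $1,\ldots,i$. To see that it is safe,
fix $g_l$. For all large $j$, the sets $V^j_{x_n}$ and $V_{x_n}$ agree on $g_l$.
For each $j_0$ we have $j(y)\geq j_0$ for most $y$. So for most $y$,
\[ g_l\in V_y\iff g_l\in V^{j(y)}_{x_n}\iff g_l\in V_{x_n}. \]
This completes the induction.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{propExist}]
For finite $\Sigma$, the field $R_\Sigma$ is the union of an increasing sequence
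of f.g.\ fields. So, once the proper subsets of $\Sigma$ are in the domain,
$\omega$ applications of Lemma~\ref{lemExtend} add $\Sigma$ itself and absorb
any extra field inside $R_\Sigma$. If there is no extra field, we can thus add
any finite set, by adding its subsets in order of size.

Start with the empty approximation, and take unions at limits. At stage $\beta$
there are two cases.

Suppose that some $\beta$-admissible approximation makes $M_\beta$ sensitive
with a covered witness $K$. Choose a finite $\Sigma$ with $K\subseteq R_\Sigma$
whose proper subsets are in its domain. Restrict the approximation to the domain
of $\cA_\beta$, these proper subsets, and the extra field $K$. Then add $\Sigma$
and $\Sigma_\beta$ to obtain $\cA_{\beta+1}$. The machine $M_\beta$ stays
sensitive from now on.

Otherwise, obtain $\cA_{\beta+1}$ by adding $\Sigma_\beta$ to $\cA_\beta$. Then
appoint a new $\kappa_\beta\in\cB\setminus U$ that lies in no set of its domain.
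This is possible because the domain has fewer than $\cont$ sets, and it obeys
$(*)$. No covered test begins with $\kappa_\beta$, so $\cA_{\beta+1}$ is
$(\beta+1)$-admissible.

In the end every f.g.\ field is covered. Hence (R1) holds, and each $M_\beta$ is
sensitive or has the pass $\kappa_\beta$.\qed
\end{proof}

\subsection{An Open Problem}
The oracle in Theorem~\ref{thCover} is built with the Axiom of Choice, and we do
not claim that it can be made semi-decidable. The unrelativized analogue of
\person{Sacks}' Density Theorem therefore remains open.
\begin{problem}
If $A\prec B$ are semi-decidable, is there a semi-decidable $C$ with
$A\prec C\prec B$?
\end{problem}
Theorem~\ref{thSmall} answers this positively when $A$ is countable.
Theorem~\ref{thCover} shows that a positive answer in general cannot relativize.

\section{Conclusion}
Relative to every oracle, \person{Post}'s Problem over the reals has an explicit
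solution that uniformly preserves reducibility. Intermediate degrees also exist
in every semi-decidable interval above an oracle of cardinality less than the
continuum, and this bound cannot be raised. The first result is impossible for
Turing machines, and so is the minimal cover showing that the bound is sharp.
Both rest on the fact that a BSS computation never leaves a finitely generated
field, and therefore meets only finitely many members of an algebraically
independent set.

\end{document}
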